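\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathbf G}
\newcommand{\Zas}{\mathcal Z}
\newcommand{\Loop}{\Omega^{2}_{d,\mathsf{alg}}}
\newcommand{\Ms}{M^{\mathsf s}}
\newcommand{\Mnd}{M^{\mathsf{nd}}}
\newcommand{\HoG}{\mathsf{HoG}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\LGr}{LGr}
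\DeclareMathOperator{\OGr}{OGr}

\title[Based maps to classical flag varieties]{Based maps to classical flag varieties, quivers, and zastava spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every flag variety of classical type, we identify the space of based rational curves with a moduli space of stable representations of a quiver with relations. The identification holds over $\ZZ$. It extends the theorem of Bryan and Vakil on Lagrangian and maximal orthogonal Grassmannians in characteristic different from $2$. We also show that the non-degenerate representations form a normal local complete intersection, and that over any field its ring of invariants is the coordinate ring of Drinfeld's zastava space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebraic double loop spaces and quivers}

The subject of this paper is the space of based rational curves on a flag variety. Unless a field is specified, we work over $\ZZ$. Let $z$ be the coordinate on $\PP^1-\infty$, and let $t=z^{-1}$.

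\begin{definition}
Let $X$ be a projective scheme with a base point $*$. Its \emph{algebraic double loop space} $\Loop(X)$ is the scheme of morphisms $f:\PP^1\to X$ of degree $d$ with $f(\infty)=*$.
\end{definition}

Bryan and Vakil deduced an algebro-geometric form of part of real Bott periodicity from the following theorem.

\begin{theorem}[\cite{BV}]\label{thm:BV}
Let $\kk$ be a field of characteristic $\neq2$, and let $(A,\phi)$ be a split orthogonal (respectively symplectic) space of dimension $d$. Consider the variety of pairs $(\alpha,j)$, where $\alpha\in\End(A)$ is self-adjoint and $j:A\to\kk^n$ kills no eigenvector of $\alpha$ over $\overline\kk$. Its quotient by the isometry group of $\phi$ is $\Loop(\LGr(n,2n))$ (respectively $\Loop(\OGr(n,2n))$).
\end{theorem}

Over the complex numbers, related statements occur in control theory as realization theorems for symmetric and skew-symmetric transfer functions \cite{HRW,HS}. Flag varieties of type A are described by handsaw quivers \cite{FR-A,Nak}.

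We extend Theorem~\ref{thm:BV} to all flag varieties of classical type, with no assumption on the characteristic. We also determine what the unstable representations contribute to the quotient. The answer involves the following partial compactification, due to Drinfeld (see \cite{BFGM}).

\begin{definition}\label{def:zastava}
Let $X=\GG/P$ over a field, with $\GG$ split, semisimple and simply connected. Let $\varpi_a$, $a\in I$, be the fundamental weights which are characters of $P$. Let $V_a$ be the corresponding Weyl modules, with highest weight vectors $v_a$, so that $X\subset\prod\PP(V_a)$. A \emph{based quasi-map} of class $e=(e_a)$ is a collection of polynomials $f_a\in V_a[z]$, with leading terms $z^{e_a}v_a$, which defines a rational map to $X$. The \emph{zastava space} $\Zas^e(X)$ is the reduced affine scheme of based quasi-maps.
\end{definition}

Based maps form the open subscheme where no $f_a$ has a zero. Every quasi-map is uniquely of the form $(q_af_a)$, with $f$ a based map and the $q_a$ monic polynomials.

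Finkelberg and Rybnikov constructed normal quiver models for the zastava spaces of complete flag varieties in types A and C, including the affine types \cite{FR-A,FR-C}. In characteristic $0$ their models are isomorphic to the zastava spaces, which are normal by Braverman and Finkelberg \cite{BF}. See \cite{Kato} for normality in large characteristic.

\subsection{Statement of the main results}

Let $U_0,\dots,U_{\ell-1}$ be free modules of ranks $n_i\geq1$, with direct sum $U$. Let $W=U_\ell=\ZZ^m$ and $n_\ell=m$. We treat three cases together:
\[
\begin{array}{lll}
\text{(A)} & \epsilon=0, & V=U\oplus W,\quad m\geq1;\\
\text{(C)} & \epsilon=1, & V=U\oplus W\oplus U^\vee,\quad m\text{ even};\\
\text{(BD)} & \epsilon=-1, & V=U\oplus W\oplus U^\vee.
\end{array}
\]
Put $h=\lfloor m/2\rfloor$. In the last two cases let $c(w,w')=\sum_{k=1}^h w_kw'_{h+k}$, with the extra term $w_mw'_m$ if $m$ is odd, and define bilinear forms on $V$ by
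\[
C\big((u,w,\xi),(u',w',\xi')\big)=c(w,w')+\xi'(u),\qquad \omega(v,v')=C(v,v')-\epsilon\,C(v',v).
\]
In case (C) we equip $V$ with the symplectic form $\omega$. In case (BD) we equip it with the split quadratic form $q(v)=C(v,v)$.

We call a bilinear form \emph{admissible} if it is symmetric in case (C), and alternating in case (BD). Thus a submodule of $V$ is isotropic exactly when $C$ restricts to an admissible form on it.

Let $X$ be the scheme of flags $F_1\subset\dots\subset F_\ell\subset V$ having the same ranks as the base flag $F_i=U_0\oplus\dots\oplus U_{i-1}$, with $F_\ell$ isotropic in cases (C) and (BD). In case (BD) with $m=0$, we assume $n_{\ell-1}\geq2$ and take the component of the base flag. Every flag variety of a split simple group of classical type arises in this way. The \emph{degree} of a map to $X$ is $d=(d_1,\dots,d_\ell)$, where $d_i=\deg(V/F_i)$.

Let $A_i=\ZZ^{d_i}$ and $GL(A)=\prod GL(A_i)$. We consider representations of the following quiver, drawn for $\ell=3$:
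\[
\begin{tikzcd}[column sep=1.5em]
& A_1\arrow[loop above,"\alpha_1"]\arrow[rr,"\beta_1"]\arrow[dr,"j_1"'] &&
A_2\arrow[loop above,"\alpha_2"]\arrow[rr,"\beta_2"]\arrow[dr,"j_2"'] &&
A_3\arrow[loop above,"\alpha_3"]\arrow[rr,"b"]\arrow[dr,"j_3"'] && A_3^\vee\\
U_0\arrow[ur,"\gamma_1"'] && U_1\arrow[ur,"\gamma_2"'] && U_2\arrow[ur,"\gamma_3"'] && W &
\end{tikzcd}
\]
Here $b$ is an admissible form on $A_\ell$. Let $M$ be the affine scheme of representations satisfying
\begin{gather}
\beta_i\alpha_i-\alpha_{i+1}\beta_i=\gamma_{i+1}j_i\qquad(1\leq i<\ell),\label{R1}\\
\psi(x,y):=b(\alpha_\ell x,y)-c(j_\ell x,j_\ell y)\ \text{ is admissible}.\label{R2}
\end{gather}
In case (A) we set $b=0$ and omit \eqref{R2}. Define $\Gamma_i:U_0\oplus\dots\oplus U_{i-1}\to A_i$, and maps $J_i$ from $A_i$ to the sum of the remaining summands of $V$, by
\begin{equation}\label{eq:paths}
\Gamma_1=\gamma_1,\quad \Gamma_{i+1}=(\beta_i\Gamma_i,\gamma_{i+1}),\qquad
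J_\ell=(j_\ell,\eta),\quad J_i=(j_i,J_{i+1}\beta_i).
\end{equation}
The map $\eta:A_\ell\to U^\vee$ is $\eta(x)(u)=b(\Gamma_\ell u,x)$; it is absent in case (A).

\begin{theorem}\label{thm:quiver}
Let $\Ms\subset M$ be the locus of geometric points with closed $GL(A)$-orbit and finite stabilizer. Then $\Ms$ is open, $GL(A)$ acts freely on it, and there is an isomorphism of schemes over $\ZZ$
\[
\Loop(X)\cong \Ms/GL(A)
\]
under which $F_i$ is, near $\infty$, the graph of $J_i(z-\alpha_i)^{-1}\Gamma_i$.
\end{theorem}

We call a geometric point of $M$ \emph{non-degenerate} if no eigenvector of $\alpha_\ell$ lies in $\Ker j_\ell\cap\Ker b$. Such points form an open subscheme $\Mnd$, which contains $\Ms$.

\begin{theorem}\label{thm:normal}
The scheme $\Mnd$ is flat over $\ZZ$, and the relations form a regular sequence at each of its points. Its geometric fibers are normal, and $\Ms$ is dense in each of them. In particular, $\Loop(X)$ has relative dimension
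\[
\delta=\sum_{i=1}^\ell (n_{i-1}+n_i)\,d_i+\epsilon\, d_\ell .
\]
\end{theorem}

Let $\Zas_d(X)$ be the disjoint union of the $\Zas^e(X)$ over the classes $e$ of degree $d$, and let $p_a$ be the $v_a$-coordinate of $f_a$. The line bundle $\det(V/F_i)$ belongs to a fundamental weight, except when $i=\ell$ in case (BD) with $m\leq2$. There it belongs to twice a spin weight if $m\leq1$, and to the sum of the two spin weights if $m=2$.

\begin{theorem}\label{thm:zastava}
Over any field, the isomorphism of Theorem~\ref{thm:quiver} extends to an isomorphism
\[
\Zas_d(X)\cong\Spec\OO(\Mnd)^{GL(A)}.
\]
On each component, the ring of invariants is generated by the entries of the $J_i\alpha_i^k\Gamma_i$ and the coefficients of the $p_a$. Outside case \textup{(BD)} with $m\leq2$, the zastava space is also the affine quotient $M/\!\!/GL(A)$.
\end{theorem}

\begin{remark}
The exception in the last sentence is necessary whenever $d_\ell>0$. If $m\leq1$, then $\det(z-\alpha_\ell)$ is a square on $\Mnd$ but takes arbitrary values on $M$. If $m=2$, then $M$ is a cone, hence connected, while $\Zas_d(X)$ has $d_\ell+1$ components. These cases include all complete orthogonal flag varieties, and they are our reason for introducing $\Mnd$.
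\end{remark}

\begin{remark}
For $\ell=1$ and $m=0$, non-degeneracy means that $b$ is invertible, and in characteristic $\neq2$ relation \eqref{R2} says that $\alpha_1$ is self-adjoint. Fixing $b=\phi$ and putting $j=\eta$ gives Theorem~\ref{thm:BV}.

Two points in \cite{BV} need care. For the action of $O(A,\phi)$, stability must be read as the explicit open condition of Theorem~\ref{thm:BV}, as the case $d=1$ shows. Also, the loop spaces are quasi-affine but in general not affine: for $\LGr(n,2n)$ and $d=1$ one obtains the product of $\Aff^1$ with a punctured Veronese cone.
\end{remark}

The relations are a graded form of the orthogonal and symplectic ADHM equations \cite{Don}, so in characteristic $0$ Theorem~\ref{thm:quiver} is what gauge theory would suggest; compare \cite{HM}. We do not obtain a description for the exceptional groups.

\subsection{Consequences for Bott periodicity}

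Let $\HoG$ be the homotopy category of Larson and Vakil \cite{LV}. The fixed-degree periodicity isomorphisms of \cite{BV} are special cases of the following.

\begin{corollary}\label{cor:Bott}
Work over a field of characteristic $\neq2$, and fix $\ell$ and $d$. Consider an increasing sequence of flag varieties $X$ in which $n_0,\dots,n_{\ell-1}\to\infty$. The spaces $\Loop(X)$ form an object of $\HoG$ isomorphic to
\[
BGL(d_1)\times\dots\times BGL(d_{\ell-1})\times BH
\]
in each of the following situations:
\begin{enumerate}
\item $m\to\infty$, and $H=GL(d_\ell)$;
\item case \textup{(C)} with $m=0$, and $H=O(d_\ell)$;
\item case \textup{(BD)} with $m\leq1$ fixed and $d_\ell$ even, and $H=Sp(d_\ell)$.
\end{enumerate}
\end{corollary}

\section{Nested subbundles, residue forms, and the proof of Theorem~\ref{thm:quiver}}

We work over a commutative ring $R$, and allow the $A_i$ to be finitely generated projective modules. A pair $(\alpha,\Gamma)$ is \emph{controllable} if $\sum_k\alpha^k\im\Gamma=A$. A pair $(\alpha,J)$ is \emph{observable} if its dual is controllable. These conditions are open. At a geometric point they say, respectively, that for all $\lambda$
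\[
\im(\lambda-\alpha)+\im\Gamma=A,\qquad \Ker(\lambda-\alpha)\cap\Ker J=0 .
\]

The first two lemmas are known (\cite{Str}, \cite[\S2]{BV}, \cite{Nak}). We recall the proofs in order to fix signs and to have them over $R$.

\begin{lemma}\label{lem:Gr}
Let $V=V'\oplus V''$. Subbundles $F\subset V\otimes\OO_{\PP^1_R}$ with $F_\infty=V'$ and $\deg(V/F)=d$ are equivalent to controllable and observable quadruples
\[
(A,\ \alpha:A\to A,\ \Gamma:V'\to A,\ J:A\to V''),\qquad \operatorname{rank}A=d .
\]
The fiber of $F$ at $\lambda\neq\infty$ is $\{(u,Jx):\Gamma u=(\lambda-\alpha)x\}$. Over $R((t))$, $F$ is the graph of $J(z-\alpha)^{-1}\Gamma$.
\end{lemma}

\begin{proof}
The quotient $E=V/F$ is globally generated. Hence $A=H^0(E(-\infty))$ is projective of rank $d$ and commutes with base change, and $H^0(E)=A\oplus V''$. The sections coming from $V'$ vanish at $\infty$, which defines $\Gamma$. Define $\alpha$ and $J$ by the equation
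\begin{equation}\label{eq:z}
zx=\alpha x-Jx\quad\text{in }H^0(E),\qquad x\in A.
\end{equation}
The resolution of the diagonal of $\PP^1$ gives an exact sequence
\[
0\to A\otimes\OO(-\infty)\xrightarrow{(z-\alpha,\,J)}(A\oplus V'')\otimes\OO\to E\to0 .
\]
Conversely, any quadruple defines a sheaf $E$ by this sequence, and is recovered from $E$ and the map $\Gamma\oplus1:V\otimes\OO\to E$. The sheaf is locally free exactly when $(\alpha,J)$ is observable. The map is surjective exactly when $(\alpha,\Gamma)$ is controllable. Its kernel is $F$.
\end{proof}

\begin{lemma}\label{lem:flags}
In case \textup{(A)}, based maps $\PP^1_R\to X$ are equivalent to solutions of \eqref{R1} for which every $(A_i,\alpha_i,\Gamma_i,J_i)$ is controllable and observable.
\end{lemma}

\begin{proof}
Given a based map, apply Lemma~\ref{lem:Gr} to each $F_i$. Let $\gamma_i$ be the restriction of $\Gamma_i$ to $U_{i-1}$, let $j_i$ be the $U_i$-component of $J_i$, and let $\beta_i$ be induced by $V/F_i\to V/F_{i+1}$. Then $\Gamma_{i+1}=(\beta_i\Gamma_i,\gamma_{i+1})$. Map equation \eqref{eq:z} for $x\in A_i$ to $H^0(V/F_{i+1})$, and compare it with equation \eqref{eq:z} for $\beta_ix$. The $A_{i+1}$-component is \eqref{R1}, and the other component says that $J_i=(j_i,J_{i+1}\beta_i)$.

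Conversely, assume \eqref{R1}. If $\Gamma_iu=(z-\alpha_i)x$ over $R((t))$, then
\[
(z-\alpha_{i+1})\beta_ix=\beta_i\Gamma_iu+\gamma_{i+1}j_ix=\Gamma_{i+1}(u,j_ix).
\]
So $F_i\subset F_{i+1}$ over $R((t))$, and therefore on $\PP^1_R$. Finally, the quadruples determine $\beta_i$: the difference of two choices intertwines $\alpha_i$ with $\alpha_{i+1}$ and kills $\im\Gamma_i$, so it is zero.
\end{proof}

We turn to cases (C) and (BD). Lemma~\ref{lem:flags}, with $W\oplus U^\vee$ in place of $W$, describes all based families of flags in $V$. There $J_\ell=(j_\ell,\eta)$ with $\eta$ arbitrary. We must decide when $F_\ell$ is isotropic. We drop the index $\ell$ for the moment, and note that \eqref{R2} implies
\begin{equation}\label{eq:polar}
b(\alpha x,y)-b(x,\alpha y)=\omega(jx,jy).
\end{equation}
The next lemma is an algebraic analogue of the lossless positive real lemma of control theory (cf.\ \cite{And}).

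\begin{lemma}\label{lem:iso}
The subbundle $F$ is isotropic if and only if there is an admissible form $b$ on $A$ satisfying \eqref{R2} and $\eta(x)(u)=b(\Gamma u,x)$. The form $b$ is unique.
\end{lemma}

\begin{proof}
Suppose $b$ exists. Let $v=(u,jx,\eta x)$ and $v'=(u',jx',\eta x')$ be sections of $F$ over $R((t))$, where $\Gamma u=(z-\alpha)x$ and $\Gamma u'=(z-\alpha)x'$. Then
\[
C(v,v')=c(jx,jx')+b((z-\alpha)x,x')=(zb-\psi)(x,x').
\]
This form is admissible, so $F$ is isotropic.

Now suppose $F$ is isotropic. For $p=\sum p_kz^k\in U[z]$ put $[p]=\sum\alpha^k\Gamma p_k$. By controllability, every element of $A$ has this form. Let
\[
v_p=\big(p,\,J(z-\alpha)^{-1}\Gamma p\big)=v_p^++v_p^-,\qquad v_p^+\in V[z],\quad v_p^-\in tV[[t]].
\]
Then $v_p^-=J(z-\alpha)^{-1}[p]$ depends only on $[p]$. Writing $\Res$ for the coefficient of $t$, we set
\[
b(p,p')=\Res\,\omega(v_p^+,v_{p'}^-).
\]
Taking the residue of $\omega(v_p,v_{p'})=0$ gives $b(p,p')=\epsilon\,b(p',p)$. So $b$ depends only on $x=[p]$ and $y=[p']$, and defines an $\epsilon$-symmetric form on $A$. For constant $p=u$ we obtain $b(\Gamma u,y)=\eta(y)(u)$.

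We have $v_{zp}^+=zv_p^++Jx$ and $v_{zp'}^-=zv_{p'}^--Jy$. Hence
\[
b(x,\alpha y)=\Res\,z\,\omega(v_p^+,v_{p'}^-),\qquad b(\alpha x,y)=b(x,\alpha y)+\omega(Jx,Jy).
\]
The second equation is \eqref{eq:polar}, which says that $\psi$ is $\epsilon$-symmetric. This settles case (C). In case (BD) we also have $q(v_p)=0$. Since $q(v_p^-)=q(jx)t^2+O(t^3)$, we find
\[
0=\Res q(v_p)=b(x,x),\qquad 0=\Res z\,q(v_p)=b(x,\alpha x)+q(jx)=-\psi(x,x).
\]
So $b$ and $\psi$ are alternating.

The difference $b'$ of two solutions satisfies $b'(\alpha x,y)=b'(x,\alpha y)$ and $b'(\Gamma u,y)=0$. It therefore vanishes by controllability.
\end{proof}

Combining the last two lemmas gives the theorem with an explicit open condition.

\begin{proposition}\label{prop:open}
Let $M^{\mathsf o}\subset M$ be the open subscheme where every $(\alpha_i,\Gamma_i)$ is controllable and every $(\alpha_i,J_i)$ is observable. The stack $[M^{\mathsf o}/GL(A)]$ is isomorphic to the scheme $\Loop(X)$.
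\end{proposition}

It remains to compare $M^{\mathsf o}$ with $\Ms$ over an algebraically closed field.

\begin{lemma}\label{lem:nd}
Consider a geometric point of $M$.
\begin{enumerate}
\item Suppose $(\alpha_\ell,\Gamma_\ell)$ is controllable. An $\alpha_\ell$-invariant subspace is killed by $J_\ell$ if and only if it lies in $\Ker j_\ell\cap\Ker b$. In particular, $(\alpha_\ell,J_\ell)$ is observable if and only if the point is non-degenerate.
\item In cases \textup{(C)} and \textup{(BD)} with $m\leq1$, the point is non-degenerate if and only if $b$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ lies in an invariant subspace killed by $J_\ell$, then \eqref{eq:polar} gives $b(\alpha_\ell^k\Gamma_\ell u,x)=b(\Gamma_\ell u,\alpha_\ell^kx)=0$. So $x\in\Ker b$. The converse in (1) is clear.

For (2), let $x\in\Ker b$. If $m=1$, then $(j_\ell x)^2=b(\alpha_\ell x,x)=0$. So $j_\ell$ kills $\Ker b$ in either case, and $\Ker b$ is invariant by \eqref{eq:polar}.
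\end{proof}

By the Hilbert--Mumford criterion, a point is stable if and only if it has a limit under no non-trivial one-parameter subgroup. A one-parameter subgroup is a grading of each $A_i$. Write $A=\bigoplus A_i$. The limit exists exactly when the $\alpha_i$ and $\beta_i$ preserve the filtration $A^{\geq k}$, and
\[
\im\gamma_i\subset A^{\geq0},\qquad j_i(A^{>0})=0,\qquad b(A^k,A^{k'})=0\ \text{ for }k+k'>0 .
\]
At a point of $M^{\mathsf o}$, controllability then forces $A^{\geq0}=A$. It follows that the $J_i$ kill $A^{>0}$, so $A^{>0}=0$. Thus the point is stable.

Conversely, the subspaces $\sum_k\alpha_i^k\im\Gamma_i$ are preserved by the $\beta_i$, by \eqref{R1}. If one of them is proper, we give them weight $0$ and give complements weight $-1$; the limit exists. Otherwise consider the subspaces $\bigcap_k\Ker J_i\alpha_i^k$. They too are preserved by the $\beta_i$, and the last one lies in $\Ker b$ by Lemma~\ref{lem:nd}. If one of them is non-zero, we give them weight $1$ and give complements weight $0$; again the limit exists. Hence $\Ms=M^{\mathsf o}$, and Theorem~\ref{thm:quiver} is proved.\qed

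\section{Proof of Theorem~\ref{thm:normal}}

A scheme cut out of an open subset of affine space by $r$ equations, with all fibers of codimension $r$, is a flat local complete intersection. We may therefore work over an algebraically closed field $\kk$. The number of variables minus the number of relations is
\begin{equation}\label{eq:D}
D=\sum_i d_i^2+n_0d_1+\sum_{i<\ell}n_i(d_i+d_{i+1})+(m+\epsilon)d_\ell=\dim GL(A)+\delta .
\end{equation}
Every component of $M$ has dimension at least $D$.

Call a point of $M$ \emph{critical} if, for some $i<\ell$ and some $\lambda$, there are $\lambda$-eigenvectors $x$ of $\alpha_i$ and $\xi$ of $\alpha_{i+1}^\vee$ with $j_ix=0$ and $\xi\gamma_{i+1}=0$.

\begin{lemma}\label{lem:smooth}
$M$ is smooth at every non-degenerate point which is not critical.
\end{lemma}

\begin{proof}
We show that the differential of the relations is surjective. The variables $(\beta_i,\gamma_{i+1},j_i)$ occur only in the $i$th relation \eqref{R1}. A functional killing the image of its differential in these variables is a map $\theta:A_{i+1}\to A_i$ with
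\[
\alpha_i\theta=\theta\alpha_{i+1},\qquad j_i\theta=0,\qquad\theta\gamma_{i+1}=0 .
\]
If $\theta\neq0$, any eigenvalue of $\alpha_i$ on $\im\theta$ shows that the point is critical.

It remains to treat \eqref{R2} in the variables $(\alpha,j,b)=(\alpha_\ell,j_\ell,b)$. Here a functional is a tensor $\theta\in A_\ell\otimes A_\ell$ which annihilates the admissible forms. Such a tensor is $(-\epsilon)$-symmetric. Suppose it kills the image of the differential, and let $S$ be the smallest subspace with $\theta\in S\otimes S$.

Varying $b$ shows that $(\alpha\otimes1)\theta$ is also $(-\epsilon)$-symmetric. It therefore equals $(1\otimes\alpha)\theta$, and so $\alpha S\subset S$. Varying $\alpha$ shows that $S\subset\Ker b$. Varying $j$ shows that $jS$ lies in the radical of $\omega|_W$. This radical is zero, except in case (BD) with $m$ odd in characteristic $2$, when it is a line on which $q\neq0$. In that case $q(jx)=b(\alpha x,x)=0$ for $x\in S$. So $jS=0$ in every case, and non-degeneracy gives $S=0$.
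\end{proof}

As in \cite{FR-A}, we estimate dimensions by first fixing the $\alpha_i$, which make the $A_i$ into $\kk[z]$-modules. For each $\lambda$ which is an eigenvalue of some $\alpha_i$, let $x_{i,k}(\lambda)$ be the number of Jordan blocks of $\alpha_i$ with eigenvalue $\lambda$ and size at least $k$. Set $x_{0,k}=0$, and
\[
r(\lambda)=\max_i x_{i,1}\geq 1,\qquad s(\lambda)=\#\{i<\ell: x_{i,1}\,x_{i+1,1}\neq0\}.
\]
Fixing the arrays $(x_{i,k})$ and letting the eigenvalues move divides $\prod\End(A_i)$ into finitely many constructible strata.

\begin{lemma}\label{lem:count}
Exclude case \textup{(BD)} with $m=0$.
\begin{enumerate}
\item The part of $M$ over a stratum has dimension at most $D-\sum_\lambda(r(\lambda)-1+s(\lambda))$.
\item The critical locus has dimension at most $D-2$.
\item If we also exclude case \textup{(BD)} with $m=1$, then $\dim(M-\Mnd)<D$.
\end{enumerate}
\end{lemma}

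\begin{proof}
The stratum has codimension $\sum_\lambda(\sum_{i,k}x_{i,k}^2-1)$. A fiber of $M$ over it is the product of $\Hom(U_0,A_1)$, the solution sets $\{(\beta_i,\gamma_{i+1},j_i)\}$ of \eqref{R1}, and the solution set $\{(j_\ell,b)\}$ of \eqref{R2}. We compare the dimension of each factor with the corresponding term of \eqref{eq:D}.

In \eqref{R1}, the maps $\gamma_{i+1}$ and $j_i$ determine $\beta_i$ up to $\Hom_{\kk[z]}(A_i,A_{i+1})$, which has dimension $\sum_{\lambda,k}x_{i,k}x_{i+1,k}$. At a common eigenvalue $\lambda$, choose eigenvectors $x$ of $\alpha_i$ and $\xi$ of $\alpha_{i+1}^\vee$. Then \eqref{R1} forces
\begin{equation}\label{eq:one}
\xi\gamma_{i+1}j_ix=0 .
\end{equation}
For different $\lambda$, these non-trivial equations involve disjoint sets of coordinates.

In \eqref{R2}, the map $j_\ell$ determines $b$ up to an admissible form $b'$ for which $b'(\alpha_\ell\,\cdot,\cdot)$ is admissible. Such forms make up the dual of $\operatorname{Sym}^2_{\kk[z]}A_\ell$ in case (C), and of $\bigwedge^2_{\kk[z]}A_\ell$ in case (BD). This space has dimension $\sum_{\lambda,k}(x_{\ell,k}^2+\epsilon x_{\ell,k})/2$. In case (BD) we also have $q(j_\ell x)=b(\alpha_\ell x,x)=0$ for every eigenvector $x$. Since $m\geq1$, bases of the eigenspaces give $\sum_\lambda x_{\ell,1}$ independent conditions on $j_\ell$. As $d_\ell=\sum_{\lambda,k}x_{\ell,k}$, in all three cases the last factor has dimension at most
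\[
(m+\epsilon)d_\ell+\sum_\lambda\Big(\sum_k\binom{x_{\ell,k}+1}{2}-x_{\ell,1}\Big).
\]

Now for integers $x_0=0,x_1,\dots,x_\ell$ we have
\[
\sum_{i}x_i^2-\sum_{i<\ell}x_ix_{i+1}-\binom{x_\ell+1}{2}=\sum_{i=1}^{\ell}\binom{x_i-x_{i-1}}{2},
\]
where $\binom y2=y(y-1)/2$. So the total dimension falls short of $D$ by at least
\[
\sum_\lambda\Big(\sum_{i,k}\binom{x_{i,k}-x_{i-1,k}}{2}+x_{\ell,1}-1+s(\lambda)\Big).
\]
Since $\binom y2\geq\max(0,-y)$, the terms with $k=1$ and $i>i_0$ add up to at least $x_{i_0,1}-x_{\ell,1}$, for any $i_0$. This proves (1).

Suppose a point is critical at $(i,\lambda)$, so that $s(\lambda)\geq1$. If $r(\lambda)\geq2$, then (1) gives the bound in (2). If $r(\lambda)=1$, the eigenvectors $x$ and $\xi$ are unique up to scale. The single equation \eqref{eq:one} is then replaced by the $2n_i\geq2$ equations $j_ix=0$ and $\xi\gamma_{i+1}=0$. This proves (2).

For (3), consider points which are degenerate at $\lambda$. We may again assume $r(\lambda)=1$, so the eigenvector $x$ of $\alpha_\ell$ is unique up to scale. If $m>0$, the $m$ equations $j_\ell x=0$ exceed in number the conditions on $j_\ell x$ used above. If $m=0$, we are in case (C). The equation $b(x,\cdot)=0$ is then a non-trivial condition, because $\kk[z]/(z-\lambda)^k$ has an invertible symmetric form for which $z$ is self-adjoint.
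\end{proof}

Assume first that we are not in case (BD) with $m=0$. By Lemma~\ref{lem:count}(1), $M$ is a complete intersection of dimension $D$. By Lemmas~\ref{lem:smooth} and~\ref{lem:count}(2), together with Serre's criterion, $\Mnd$ is normal.

Lemma~\ref{lem:count}(1) also shows that, on a dense subset of $\Mnd$, every $A_i$ is cyclic and consecutive $\alpha_i$ have no common eigenvalue. At such a point we may vary all the $\gamma_i$, and the $j_i$ with $i<\ell$, freely, solving \eqref{R1} uniquely for the $\beta_i$. For a general choice, every $(\alpha_i,\gamma_i)$ is controllable and every $(\alpha_i,j_i)$ with $i<\ell$ is observable. By Lemma~\ref{lem:nd}(1), the resulting point is stable. So $\Ms$ is dense in $\Mnd$.

Finally we reduce case (BD) with $m=0$ to the case $m=1$. In both cases $b$ is a symplectic form on $\Mnd$, by Lemma~\ref{lem:nd}(2). So $\Mnd$ is empty if $d_\ell$ is odd. Otherwise $\Mnd=GL(A_\ell)\times^{Sp(b)}M_b$, where $M_b$ is the fiber over a fixed form $b$.

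Let $m=0$. Then $M_b$ is a cone, and it is a linear space if $\ell=1$. If $\ell\geq2$, write
\[
U_{\ell-1}=U'\oplus\kk,\qquad \gamma_\ell=(\gamma',g),\qquad j_{\ell-1}=(j',j''),
\]
and put $\kappa=b(g,\cdot)$ and $\tilde\alpha=\alpha_\ell+g\kappa$. Impose the $d_{\ell-1}$ further equations $j''=\kappa\beta_{\ell-1}$. The last two relations become
\[
\beta_{\ell-1}\alpha_{\ell-1}-\tilde\alpha\beta_{\ell-1}=\gamma'j',\qquad b(\tilde\alpha x,x)=\kappa(x)^2 .
\]
Thus the subscheme so obtained is the scheme $M_b$ for the data $(U_0,\dots,U_{\ell-2},U')$ with $m=1$. It is normal, and by \eqref{eq:D} it has the expected dimension.

Hence the relations and the further equations form a regular sequence at the vertex. A Noetherian local ring is normal if its quotient by a regular sequence is normal \cite[5.12.7]{EGA}. So the cone $M_b$ is a normal complete intersection at its vertex, and hence everywhere; in particular it is irreducible.

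In this case density only requires one stable point. Take $\alpha_\ell=\alpha'\oplus\alpha'^\vee$ with $\alpha'$ cyclic, and take the other $\alpha_i$ cyclic, all with disjoint spectra. Since $n_{\ell-1}\geq2$, a general choice of the $\gamma_i$ and $j_i$ is stable, as before. This completes the proof of Theorem~\ref{thm:normal}.\qed

\section{Quasi-maps and the proof of Theorem~\ref{thm:zastava}}

Both sides of the isomorphism are defined over the prime field and commute with field extensions, so we take $\kk$ algebraically closed.

Let $N_P^-\cong N_P^-\cdot *\subset X$ be the open cell. A quasi-map can be written $f_a=p_a\cdot u\,v_a$, where $u\in N_P^-(\kk[[t]])$ and $u\equiv1$ modulo $t$. The coefficients of the $t^{e_a}p_a$ and the Taylor coefficients of $u$ generate $\OO(\Zas^e(X))$. We call them the \emph{standard generators}. Rescaling $z$ grades this ring, and a coefficient of $t^k$ has degree $k$.

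\begin{lemma}\label{lem:pi}
The map $\Ms\to\Loop(X)$ extends to an invariant morphism $\pi:\Mnd\to\Zas_d(X)$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $u$ generate the same ring as the entries of the $J_i\alpha_i^k\Gamma_i$, and these are regular on $M$. By the exact sequence in Lemma~\ref{lem:Gr}, $\det(z-\alpha_i)$ is the pullback of the section of $\det(V/F_i)$ which is invertible on the open cell. Therefore
\begin{equation}\label{eq:det}
\det(z-\alpha_i)=p_a,\quad p_a^2,\quad\text{or}\quad p_+p_-,
\end{equation}
according as $\det(V/F_i)$ has weight $\varpi_a$, $2\varpi_a$, or $\varpi_++\varpi_-$. The coefficients of the $p_a$ are thus rational functions on $\Mnd$ which are integral over $\OO(\Mnd)$. They are regular by Theorem~\ref{thm:normal}.
\end{proof}

\begin{lemma}\label{lem:defect}
Based maps are dense in $\Zas_d(X)$. The image of $\pi$ contains a dense subset of the boundary $\Zas_d(X)-\Loop(X)$.
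\end{lemma}

\begin{proof}
Let $f$ be a based map of any degree, given by a stable representation, and suppose $\lambda$ is not an eigenvalue of any $\alpha_i$. We claim that, for each $a$, the quasi-map obtained by multiplying $f_a$ by $z-\lambda$ lies in the image of $\pi$. Let $i$ be the vertex which corresponds to $a$ in \eqref{eq:det}. We enlarge $A_i$ by a summand on which $\alpha_i=\lambda$, as follows.
\begin{itemize}
\item If $i<\ell$, add a line on which the other maps vanish.
\item If $i=\ell$ and $m\leq1$, in case (C) or (BD), add a line or a plane respectively. Extend $j_\ell$ by zero, and take the orthogonal sum of $b$ with an invertible admissible form.
\item Otherwise choose $0\neq w\in W$, with $q(w)=0$ in case (BD). Add a line $\kk x_0$, with $j_\ell x_0=w$. Outside case (A), put $b(x_0,x_0)=0$ and $b(x_0,x)=\omega(w,j_\ell(\lambda-\alpha_\ell)^{-1}x)$ for $x\in A_\ell$.
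\end{itemize}
The new representation satisfies the relations and is non-degenerate. All the $J\alpha^k\Gamma$ are unchanged, so its image under $\pi$ is a quasi-map with underlying map $f$. Now \eqref{eq:det} proves the claim, except when $i=\ell$ in case (BD) with $m=2$.

In that case exactly one of $p_+,p_-$ acquires the factor $z-\lambda$, and we must show that both possibilities occur. Let $L_\pm$ be the two maximal isotropic subspaces containing $F_\ell$. Label the isotropic lines $\kk w_\pm\subset W$ so that $L_\pm$ is transverse to $\kk w_\pm\oplus U^\vee$ at the base point. For a based map, $p_\pm$ vanishes exactly where this transversality fails.

Take $w=w_\pm$, choose $0\neq\xi\in U_{\ell-1}^\vee$, and consider the family in $\Mnd$ given by
\[
\gamma_\ell+\tau\,x_0\xi,\qquad \beta_{\ell-1}+\tau\,x_0\,\xi j_{\ell-1}(\alpha_{\ell-1}-\lambda)^{-1}\qquad(\tau\in\kk),
\]
where the second formula is omitted if $\ell=1$. Its general member is stable, by Lemma~\ref{lem:nd}(1). For that member, the fiber of $F_\ell$ at $\lambda$ contains the non-zero vector $J_\ell x_0\in\kk w_\pm\oplus U^\vee$. So $p_\pm(\lambda)=0$ for general $\tau$, and hence for $\tau=0$. This proves the claim.

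The boundary of $\Zas^e$ is the union of the images of the maps $\Zas^{e-1_a}\times\Aff^1\to\Zas^e$ which multiply $f_a$ by $z-\lambda$. By induction on $e$, based maps are dense in $\Zas^{e-1_a}$. The claim then shows that the image of $\pi$ is dense in the boundary. This image lies in the closure of the based maps, because $\Ms$ is dense in $\Mnd$.
\end{proof}

The first step in the next proof is the argument of Braverman and Finkelberg \cite[\S2]{BF}. We include it because we need it in every characteristic. It relies on the following results of Faltings \cite{Fal}, valid over any field for simply connected $\GG$. The Schubert varieties in the affine Grassmannian $\GG[z,z^{-1}]/\GG[z]$ are normal. The group $\GG_1[t]=\Ker(\GG[t]\to\GG)$ embeds in the affine Grassmannian as an open subset.

\begin{lemma}\label{lem:Znormal}
$\Zas^e(X)$ is irreducible and normal.
\end{lemma}

\begin{proof}
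\emph{Step 1: $P=B=TN$.} Regard $e$ as a sum of simple coroots. Choose a dominant coweight $\mu$ such that $\nu=\mu+e$ is dominant. A subscript $1$ will denote $\kk[[t]]$-points congruent to $1$ modulo $t$.

Let $Y$ be the closure of the $\GG[z]$-orbit of $z^{-\nu}$ in the affine Grassmannian. The elements of $z^{-\mu}\GG_1[t]$ which map into $Y$ form an affine open subset of $Y$. Each of them is uniquely a product
\[
g=n\,u^-\,\tau\,z^{-\mu}\,u^+,\qquad u^-\in N_1^-,\quad \tau\in T_1,\quad u^+\in N_1,
\]
with $n$ in the unipotent group $N_\mu=N^-[z]\cap z^{-\mu}N_1^-z^\mu$. Since $N_\mu$ preserves $Y$, this open set is $N_\mu\times\mathcal S$, where $\mathcal S$ is the locus $n=1$. So $\mathcal S$ is irreducible and normal, and $\OO(\mathcal S)$ is generated by the Taylor coefficients of $u^-$, $\tau$ and $u^+$.

For $g\in\mathcal S$, the vectors
\[
f_a=z^{\langle\nu,\varpi_a\rangle}g\,v_a=z^{e_a}\varpi_a(\tau)\,u^-v_a
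\]
are polynomial in $z$, because $g$ maps into $Y$. This defines a morphism $\mathcal S\to\Zas^e$. The standard generators pull back to the coefficients of $u^-$ and $\tau$.

The image contains every based map $f$. Indeed, $(f_a)$ is a morphism $\Aff^1\to\GG/N$, so it lifts to $g_0\in\GG[z]$. We have $g_0z^{-\nu}\in N_1^-T_1z^{-\mu}N((t))$, and right multiplication by an element of $N[z]$ moves this into $\mathcal S$. By Lemma~\ref{lem:defect}, $\mathcal S\to\Zas^e$ is dominant. So $\Zas^e$ is irreducible.

The morphism is equivariant for the action $g(z)\mapsto g(z/y)\,y^{-\mu}$ of $y\in\mathbb G_m$. Under this action the coefficients of $t^k$ in $u^-$ and $\tau$ have degree $k$. The coefficient of $t^k$ in the coordinate of $u^+$ attached to a positive root $\rho$ has degree $k+\langle\mu,\rho\rangle$.

Let $\varphi$ be a homogeneous element, of degree $s$, of the normalization of $\OO(\Zas^e)$. Choose $\mu$ with all $\langle\mu,\rho\rangle\geq s$. The pullback of $\varphi$ to $\mathcal S$ is regular of degree $s$, so it is a polynomial in the coefficients of $u^-$ and $\tau$ alone. Hence $\varphi\in\OO(\Zas^e)$.

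\emph{Step 2: general $P$.} A based map $f=u(z)P$ of class $e$ lifts to the based map $\tilde f=u(z)B$. The degree of $\tilde f$ is bounded in terms of $e$, since the denominators of $u$ divide a fixed power of $\prod p_a$.

Given $s$, extend $e$ to a class $\tilde e$ for $\GG/B$ whose new entries exceed this bound by at least $s$. For $a\notin I$, multiply $\tilde f_a$ by a monic polynomial, chosen so that the new $p_a$ is $z^{\tilde e_a}(1+O(t^{s+1}))$. We obtain a point $f^\sharp\in\Zas^{\tilde e}(\GG/B)$ lying over $f$. In particular $\Zas^{\tilde e}(\GG/B)\to\Zas^e(X)$ is dominant, and so $\Zas^e(X)$ is irreducible.

Use coordinates adapted to $N^-=N_P^-\cdot(N^-\cap P)$. Then every standard generator of degree at most $s$ which does not come from $\Zas^e(X)$ vanishes at $f^\sharp$.

Now let $\varphi$ have degree $s$ in the normalization of $\OO(\Zas^e(X))$. It is regular on the space of based maps, which is smooth because $H^1(f^*T_X(-1))=0$. By Step 1, its pullback is a polynomial in the standard generators of degree at most $s$. Evaluating at the points $f^\sharp$ expresses $\varphi$ as a polynomial in the standard generators of $\OO(\Zas^e(X))$.
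\end{proof}

We can now prove Theorem~\ref{thm:zastava}. An invariant function $\varphi$ on $\Mnd$ descends to $\Loop(X)$, and so gives a rational function on the normal variety $\Zas_d(X)$. Suppose it has a pole along a boundary divisor. By Lemma~\ref{lem:defect}, there is a point $\pi(x)$ at which $1/\varphi$ is regular and zero. But $\varphi\cdot\pi^*(1/\varphi)=1$ near $x$, a contradiction. Hence
\[
\OO(\Mnd)^{GL(A)}=\OO(\Zas_d(X)).
\]
The generators were identified in the proof of Lemma~\ref{lem:pi}.

Finally, exclude case (BD) with $m\leq2$. By Lemma~\ref{lem:count}, $M$ is a complete intersection in which $\Mnd$ is dense, so $\OO(M)\subset\OO(\Mnd)$. Each $p_a$ is now some $\det(z-\alpha_i)$, so all the generators lie in $\OO(M)$. The two rings of invariants therefore agree.\qed

\section{Details of the periodicity argument}

We prove Corollary~\ref{cor:Bott}. Recall from \cite[\S2]{LV} that the $k$-connected morphisms of smooth irreducible stacks include affine bundles, and open embeddings whose complement has codimension greater than $k$. They satisfy the two-out-of-three rule.

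Let $\mathcal B$ be the product of classifying stacks in the corollary. There is a map $[\Mnd/GL(A)]\to\mathcal B$ which records the $A_i$, together with the invertible form $b$ in situations (2) and (3).

Let $M'\subset\Mnd$ be the open set where every $\gamma_i$ is surjective and, in situation (1), the first $h$ coordinates of $j_\ell$ form an injective map. On $M'$, relation \eqref{R2} is an affine-linear equation with surjective linear part. The unknowns are the next $h$ coordinates of $j_\ell$ in situation (1), and $\alpha_\ell$ otherwise. Likewise, \eqref{R1} is such an equation in $j_i$. Hence $[M'/GL(A)]\to\mathcal B$ is a composite of affine bundles and an open embedding whose complement has codimension tending to infinity.

Let $M''\subset M'$ be the open set where, in addition, every $j_i$ with $i<\ell$ is injective. By Lemma~\ref{lem:nd}(1), $M''\subset\Ms$. The complement of $M''$ in $\Mnd$ lies in a union of determinantal loci. Their codimension in the space of all representations tends to infinity, while the number of relations stays fixed. So the inclusions $M''\subset M'$ and $M''\subset\Ms$ are increasingly connected. By Theorem~\ref{thm:quiver} and the two-out-of-three rule, so is the map $\Loop(X)\to\mathcal B$.

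The inclusion of one flag variety in the next adds a trivial summand to each $V/F_i$, and leaves the $A_i$ and $b$ unchanged. The induced closed embeddings of loop spaces therefore commute with the maps to $\mathcal B$, and are themselves increasingly connected. They define an object of $\HoG$, and its map to $\mathcal B$ is an isomorphism in $\HoG$.\qed

\end{document}
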